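\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Bun}{\operatorname{Bun}}
\newcommand{\BB}{\overline{\operatorname{Bun}}{}_B}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\cE}{\mathcal E}\newcommand{\cI}{\mathcal I}
\newcommand{\cV}{\mathcal V}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}\newcommand{\K}{\mathbb K}
\newcommand{\V}{\mathbb V}\newcommand{\M}{\mathbb M}
\newcommand{\Z}{\mathbb Z}\newcommand{\cc}{\mathsf c}

\title[Soergel theory for $\Bun_G$]{Soergel theory for $\Bun_G$ and quantum Langlands duality for spherical Eisenstein sheaves}
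\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $G$ be a connected reductive group and $X$ a curve of positive genus. We determine the dg category generated by the principal spherical Eisenstein sheaves on $\Bun_G$, twisted by an arbitrary rational level. It is formal, and its generators embed fully faithfully in modules over the ring of Atiyah--Bott classes. There they become the weight spaces of a Whittaker module for $\mathfrak h\otimes H^*(X)$, where $\mathfrak h$ is the metaplectic dual Lie algebra.

We deduce that quantum geometric Langlands duality holds for these categories at every rational level, and that each of them is equivalent to an untwisted one for another group. The description is also valid in bad characteristic.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview and main results}
Fix a smooth projective connected curve $X$ of genus $g\ge1$ over $k=\mathbb C$ or $k=\overline{\mathbb F}_p$. Let $G$ be a connected reductive group with Borel subgroup $B$, maximal torus $T$, Weyl group $W$ and cocharacter lattice $\Lambda$.

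A \emph{rational level} is a $W$-invariant quadratic form $q\colon\Lambda\to\mathbb Q$. It defines a twisting of sheaves on $\Bun_G$ (see \S\ref{ss:notation}). Write $b$ for the bilinear form of $q$ and $\ell_\alpha$ for the denominator of $q(\check\alpha)$. The \emph{metaplectic dual group} $H$ has weight lattice
\[
\Lambda^\sharp=\{\lambda\in\Lambda\mid b(\lambda,\Lambda)\subset\Z\},
\]
roots $\ell_\alpha\check\alpha$ and coroots $\alpha/\ell_\alpha$. For $q=0$ it is the Langlands dual group $\check G$.

Choose a coset $\cc\subset\Lambda^\sharp$ of the root lattice $\Lambda_H$ of $H$. For each $\lambda\in\cc$ there is a \emph{principal spherical Eisenstein sheaf} $\cE^\lambda$. It is the direct image of a twisted intersection cohomology sheaf on Drinfeld's compactification $\BB^\lambda$. Our object of study is the dg category
\[
\cQ(G,q,\cc)
\]
generated by the $\cE^\lambda$ under shifts, cones and direct summands.

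\subsubsection{Quantum Langlands duality}

\begin{theorem}\label{t:main}
The dg category $\cQ(G,q,\cc)$ depends only on the based root datum of $H$, the coset $\cc$ and the genus $g$. The resulting equivalences take $\cE^\lambda$ to $\cE^\lambda$ and match their simple perverse summands.
\end{theorem}

Let $\mathrm{crit}=-\frac12\sum_{\alpha>0}\alpha^2$ be the critical level. For a nondegenerate level $\kappa$, let $\check\kappa$ be the level for $\check G$ with the inverse bilinear form.

\begin{corollary}\label{c:main}
\begin{enumerate}
\item Let $k=\mathbb C$ and let $\kappa$ be a nondegenerate rational level. There is a bijection $\cc\mapsto\check\cc$ on cosets, and there are equivalences
\[
\cQ(G,\kappa+\mathrm{crit},\cc)\simeq\cQ(\check G,-\check\kappa+\mathrm{crit},\check\cc).
\]
\item Let $G^\sharp$ be the group whose Langlands dual is $H$. Then $\cQ(G,q,\cc)\simeq\cQ(G^\sharp,0,\cc)$. For $k=\mathbb C$, the category $\cQ(G,q,\cc)$ therefore embeds fully faithfully in $\operatorname{IndCoh}_{\mathrm{Nilp}}(\operatorname{LocSys}_H)$.
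\end{enumerate}
\end{corollary}

\begin{remark}
These are the quantum and metaplectic Langlands equivalences for the principal spherical Eisenstein block. On the spectral side this block lies over the local systems with central semisimplification, where $\operatorname{LocSys}_H$ is most singular. We do not treat cuspidal sheaves or Eisenstein series with other parameters, and we do not prove compatibility with the Hecke action. In particular we do not prove the full conjectures.
\end{remark}

\subsubsection{The Soergel functor}
Theorem \ref{t:main} follows from an explicit description of the category. Let $\beta_i$ be the simple roots of $H$, and put
\[
d(\lambda)=\langle2\check\rho_H,\lambda\rangle,\qquad n=(g-1)|\Phi_H^+|,\qquad j(\lambda)=n+d(\lambda).
\]
Consider the graded Lie superalgebra $\mathfrak h_X=\mathfrak h\otimes H^*(X)$. Let $\M$ be the $\mathfrak h_X$-module generated by vectors $1_\lambda$ $(\lambda\in\cc)$, of degree $j(\lambda)$ and weight $\lambda+(2g-2)\rho_H$, subject to
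\[
(e_i\otimes\gamma)\,1_\lambda=\Big(\int_X\gamma\Big)\,1_{\lambda+\beta_i}.
\]
Let $\M^\lambda$ be the weight space containing $1_\lambda$. It has a linear topology and an action of the ring $Z$ of Atiyah--Bott classes, both described in \S\ref{s:modules} in terms of $\mathfrak h_X$ alone. Throughout, $\Ext$ means the sum of all the groups $\Ext^i$.

\begin{theorem}\label{t:soergel}
There is a simple perverse sheaf $\Theta\in\cQ(G,q,\cc)$ for which the functor $\V=\Ext(\Theta,-)$ has the following properties.
\begin{enumerate}
\item $\V\cE^\lambda\cong\M^\lambda$ as topological graded $Z$-modules.
\item $\V$ induces isomorphisms $\Ext(\cE^\lambda,\cE^\mu)\cong\Hom_Z^{\mathrm{cont}}(\M^\lambda,\M^\mu)$.
\end{enumerate}
Moreover, the dg category with objects $\cE^\lambda$ is formal.
\end{theorem}

For $q=0$ one may take $\Theta$ to be constant, so that $\V$ is global cohomology.

\subsection{Motivation: Eisenstein sheaves and the quantum Langlands program}

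\subsubsection{Elliptic curves and Hall categories}
Our starting point is two questions raised by Fr\u a\c til\u a, Gunningham and Li \cite[\S\S1.2.5--1.2.6]{FGL}. One is to understand the category of principal spherical Eisenstein sheaves, on an elliptic curve and in higher genus. For $\mathrm{GL}_r$ these sheaves, introduced by Laumon \cite{La}, categorify the spherical Hall algebra \cite{Sc,Yu}. The other is quantum Langlands duality. At irrational level every sheaf is cleanly extended from the semistable locus. At rational level infinitely many unstable strata contribute, and one must control how they are glued. Theorem \ref{t:soergel} does this by computing all extension groups.

\subsubsection{Global results}
The untwisted geometric Langlands equivalence is proved in \cite{GLC}. In positive characteristic it is proved under restrictions on $p$ in \cite{GR,OA2}. The preprint \cite{OA1} proves quantum duality at irrational level. For the conjectures at rational level see \cite{GL}, and for recent progress \cite{Bo}. The closest precedent for our work is Lysenko's theory of twisted Eisenstein series \cite{Ly2}. It includes a comparison of the Eisenstein sheaves at different levels for $\mathrm{SL}_2$ in genus zero.

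\subsubsection{Soergel theory}
Theorem \ref{t:soergel}(2) is a global analogue of Soergel's Erweiterungssatz \cite{So,Gi}. Such theorems were used to prove endoscopic equivalences of Hecke categories in \cite{LY,DLYZ}. We prove ours by localizing to semisimple rank one, as in \cite{GKM}.

Actions of the dual Lie algebra on compactified Eisenstein series go back to \cite{FFKM}; see also \cite{BG2,Ch}. That the unit class is a Whittaker vector is an idea of Braverman \cite{Bra}. The sheaf $\Theta$ is a geometric residue of Eisenstein series, in the spirit of \cite{KP} and of Lysenko's theta sheaves \cite{Ly1,Ly2}.

\section{Preliminaries}

\subsection{Notation and twisted sheaves}\label{ss:notation}
The coefficient field $\K$ is $\mathbb C$ or $\overline{\mathbb Q}_l$; we identify the two when comparing ground fields.

We present the level as a formal product $\mathcal L=\prod_a\det R\Gamma(X,V_a)^{c_a}$, where the $V_a$ are self-dual representations and $c_a\in\mathbb Q$. Thus $q=\frac12\sum_ac_a\sum_\eta\eta^2$, with $\eta$ running over the weights of $V_a$. We require a common denominator $N_0$ of the $c_a$ to be invertible in $k$. A twisted sheaf is a sheaf on the gerbe of $N_0$-th roots of $\mathcal L^{N_0}$ on which $\mu_{N_0}$ acts by a fixed injective character. Every stack over $\Bun_G$ carries the pulled back twisting.

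Put $\mathfrak t=\Lambda\otimes\K$, $S=H^*(BT)$ and $R=H^*(BG)=S^W$. Each $P\in R$ gives a characteristic class $P(x)\in H^*(\Bun_G\times X)$. Let $Z=Z_G$ be the free graded-commutative algebra on the symbols $\int_XP(x)\gamma$, where $P$ runs over homogeneous generators of $R$ and $\gamma$ over a basis of $H^*(X)$. It acts on all $\Ext$ groups on $\Bun_G$. It contains $R$, acting through the fibre at a base point $x_0$.

Let $\tau(x)\in\mathfrak t\otimes H^2(\Bun_T\times X)$ be the universal Chern class. Its K\"unneth components identify each $H^*(\Bun_T^\mu)$ with
\[
A=\operatorname{Sym}(\mathfrak t^*\otimes H^{>0}(X))\supset S .
\]
Substituting $\tau$ in $P$ gives a homomorphism $\operatorname{res}_\mu\colon Z\to A$. We write $P_A\in1+v\Z[[v]]$ for the Poincar\'e series of $A$.

Weights are those of Deligne or Saito; see \cite{BBD,Su}. Tate twists are omitted, and chosen so that shifts preserve weight zero. The class of a mixed complex is
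\[
[K]=\sum_{i,r}(-1)^i(-v)^r[\operatorname{gr}^W_r{}^pH^iK],
\]
expanded in geometrically simple perverse sheaves. A pure complex of weight zero is determined by its class, a summand $F[-i]$ contributing $v^i[F]$. We write $\chi(K,K')$ for the class of $R\Hom(K,K')$, and a bar for $v\mapsto v^{-1}$.

We count points only in \S\ref{ss:eis}. The outcomes, Proposition \ref{p:stalks} and Corollary \ref{c:ct}, describe semisimple complexes, so they hold over $\mathbb C$ by spreading out \cite[\S6]{BBD}. Together they imply Lemma \ref{l:gk} there too.

\subsection{Local systems on $\Bun_T$}
The Deligne pairing attaches a line bundle to each integral quadratic form on the cocharacter lattice of a torus, additively and compatibly with pullback. Isomorphisms between such bundles are unique up to a constant on each component. The restriction of $\mathcal L$ to $\Bun_T$ is attached to $q$ in this way.

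Let $T_0$ be the torus with cocharacter lattice $\Lambda_H$. Since $b(\check\alpha,\lambda)=q(\check\alpha)\langle\alpha,\lambda\rangle$, the form $(\nu,\lambda)\mapsto q(\lambda+\nu)-q(\lambda)$ is integral on $\Lambda_H\oplus\Lambda$. Hence the action map $\operatorname{act}\colon\Bun_{T_0}\times\Bun_T\to\Bun_T$ preserves the twisting.

\begin{lemma}\label{l:torus}
There are irreducible twisted local systems $\cV_\lambda$ of finite monodromy on $\Bun_T^\lambda$ $(\lambda\in\cc)$ such that $\operatorname{act}^*\cV_{\lambda+\nu}\cong\K\boxtimes\cV_\lambda$ on $\Bun_{T_0}^\nu\times\Bun_T^\lambda$. Any such family satisfies $w^*\cV_{w\lambda}\cong\cV_\lambda$ for $w\in W$, and $\Ext(\cV_\lambda,\cV_\lambda)=A$.
\end{lemma}

\begin{proof}
Write $H_1=H_1(X)$. The automorphism group $T$ acts on $\mathcal L$ with weight $b(\lambda,-)$, which is integral. So twisted local systems on $\Bun_T^\lambda$ are representations of a Heisenberg extension of $H_1\otimes\Lambda$, whose centre lies over $H_1\otimes\Lambda^\sharp$.

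Take an irreducible one, $\cV$, of finite monodromy. In degree $\nu=0$ we have $\operatorname{act}^*\cV\cong\sigma\boxtimes\cV$ for a character $\sigma$ of $H_1\otimes\Lambda_H$. Extend $\sigma$ to $H_1\otimes\Lambda$ and twist $\cV$ by its inverse. Translation then gives the whole family.

An irreducible representation is determined by its central character, so $W$-invariance can be checked on the torus with lattice $\Lambda^\sharp$. There a reflection is the translation $\lambda\mapsto\lambda-\langle\check\beta,\lambda\rangle\beta$, with $\beta$ a root of $H$. The integral form above pulls back to zero along it, so the two identifications of twistings agree. This proves invariance.

Finally, $\mathcal End\,\cV_\lambda$ is a sum of characters, exactly one of which is trivial. The others have no cohomology.
\end{proof}

We fix such a family, shifted to be perverse. Our results hold for every choice.

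\subsection{Eisenstein series and constant terms}\label{ss:eis}
Consider the maps $\mathsf p\colon\Bun_B\to\Bun_G$ and $\mathsf q\colon\Bun_B\to\Bun_T$. Let $\cV'_\lambda$ be the perverse shift of $\mathsf q^*\cV_\lambda$. Let $\bar{\mathsf p}\colon\BB^\lambda\to\Bun_G$ be Drinfeld's compactification \cite{BG1,Sch}, which is a projective morphism, and let $\cI^\lambda$ be the intermediate extension of $\cV'_\lambda$. Put
\[
\cE^\lambda_!=\mathsf p_!\cV'_\lambda,\qquad\cE^\lambda_*=\mathsf p_*\cV'_\lambda,\qquad\cE^\lambda=\bar{\mathsf p}_*\cI^\lambda .
\]
By the decomposition theorem, $\cE^\lambda$ is a locally finite sum of shifted simple perverse sheaves, which we call \emph{constituents}. By hard Lefschetz their multiplicities are bar-invariant. An \emph{Eisenstein complex} is any locally finite sum of shifted constituents.

For a standard parabolic $P$ with Levi $L$, let $\CT_P$ be the functor $\mathsf q_!\mathsf p^*$ for $P$, shifted by $[-\langle2\rho_G-2\rho_L,\mu\rangle]$ in degree $\mu$. It agrees up to shift with $\mathsf q_*\mathsf p^!$ for the opposite parabolic, and so preserves purity. This is deduced in \cite[\S4]{DG} from Braden's theorem \cite{Br}. The argument applies to twisted sheaves, viewed as monodromic sheaves on a punctured line bundle.

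Suppose that $\CT_BF$ has class $\sum_{\mu\in\cc}c_\mu(F)[\cV_\mu]$. Then adjunction gives
\begin{equation}\label{e:adj}
\chi(\cE^\mu_!,F)=v^nP_A\,c_{w_0\mu}(F),\qquad\chi(F,\cE^\mu_*)=v^nP_A\,\overline{c_\mu(F)}.
\end{equation}
Set
\[
\zeta(z)=\frac{(1+vz)^{2g}}{(1-z)(1-v^2z)},\qquad\sum_\nu u_\nu z^\nu=\prod_{\beta\in\Phi_H^+}\zeta(z^\beta),
\]
and let $\bar\zeta$ be obtained from $\zeta$ by inverting $v$. The next lemma is the metaplectic Gindikin--Karpelevich formula in our normalization.

\begin{lemma}\label{l:gk}
We have
\[
\sum_\mu c_\mu(\cE_!^\lambda)z^\mu=\sum_{w\in W}v^{n-(2g-2)l(w)}z^{w\lambda}\prod_{\beta\in\Phi_H^+,\ w\beta<0}\frac{\zeta(z^{w\beta})}{\bar\zeta(z^{w\beta})}.
\]
On each component of $\Bun_L$, the class of $\CT_P\cE_!^\lambda$ is a finite combination of the classes of the sheaves $\cE^\mu_!$ for $L$, with $\mu\in\cc$.
\end{lemma}

\begin{proof}
We compute with trace functions. By the Bruhat decomposition, the constant term of an Eisenstein series is $v^n\sum_wM_w$, where $M_w$ is the product of rank one intertwining operators along a reduced word. For $P$ one gets instead the sum of the Eisenstein series for $L$ of the terms $M_w$, over minimal coset representatives \cite[II.1]{MW}. It remains to compute $M_s$ for a group with one positive root $\alpha$.

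This operator sums over pairs of generically transversal $B$-reductions. Such a pair consists of a $T$-bundle $\cT$, an effective divisor $D$, and a generator $y$ of $\cT_\alpha(D)|_D$. The second $T$-bundle is $s(\cT(\check\alpha D))$, and our shifts give the pair the weight $v^{2-2g-2\deg D}$.

The fibres of $\mathcal L$ at the two $T$-bundles differ by $\operatorname{Nm}_D(\cT_\alpha(D))^{q(\check\alpha)}$. The stack of such pairs is the complement of the irreducible divisor $\operatorname{Nm}y=0$ in a vector bundle, and $\operatorname{Nm}y$ has nonzero $T$-weight when $D\neq0$. So this stack has only constant units. The trivialization of the above ratio given by the $G$-bundle is therefore $(\operatorname{Nm}y)^{q(\check\alpha)}$, up to a constant.

Thus we are summing a character of order $\ell_\alpha$ evaluated at $\operatorname{Nm}y$. The sum vanishes unless $D=\ell_\alpha D'$. In that case, writing $v^2$ for the size of the field, its weighted value is
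\[
v^{2-2g}\prod_{x\in D'}(1-v^{-2\deg x}).
\]
Summing over $D'$ and using Lemma \ref{l:torus} gives the factor $\zeta/\bar\zeta$.
\end{proof}

The stack $\BB^\lambda$ is stratified by the defect $\nu$, with strata $i_\nu\colon X^\nu\times\Bun_B^{\lambda+\nu}\to\BB^\lambda$. A \emph{partition} $\mathbf r$ of $\nu$ is an expression $\nu=\sum_{\beta\in\Phi_H^+}r_\beta\beta$. Put $|\mathbf r|=\sum r_\beta$, and let $\mathcal P_{\mathbf r}$ be the direct image of the constant perverse sheaf under the finite map $\prod_\beta X^{(r_\beta)}\to X^\nu$.

\begin{proposition}\label{p:stalks}
The restrictions of $\cI^\lambda$ to the strata are pure, and
\[
i_\nu^*\cI^\lambda\cong\bigoplus_{\mathbf r}\mathcal P_{\mathbf r}[|\mathbf r|]\boxtimes\cV'_{\lambda+\nu},\qquad
i_\nu^!\cI^\lambda\cong\bigoplus_{\mathbf r}\mathcal P_{\mathbf r}[-|\mathbf r|]\boxtimes\cV'_{\lambda+\nu}.
\]
In particular $[\cE^\lambda]=\sum_\nu\bar u_\nu[\cE_!^{\lambda+\nu}]=\sum_\nu u_\nu[\cE_*^{\lambda+\nu}]$.
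\end{proposition}

\begin{proof}
This is due to \cite{BFGM} for $q=0$, and to \cite{Ly2} for twisted simply connected groups. We recall an argument valid for all $G$.

The Zastava space is a local model along the stratum and is contracted onto $X^\nu$ by $\mathbb G_m$ \cite{BFGM}. Hence both restrictions are pure. For the same reason, the $!$-restriction to the stratum of the extension by zero of $\cV'_\lambda$ is the integral over the open Zastava space, which is the correspondence defining $M_{w_0}$.

The proof of Lemma \ref{l:gk} computes this integral before summation over divisors. The result says that the $!$-extensions of the first family of complexes in the statement have the same total class as the $*$-extensions of the second. On each boundary stratum, the $*$-restriction of this class involves only negative powers of $v$, and its $!$-restriction only positive powers. The same holds for $[\cI^\lambda]$. On a stratum of minimal defect where the two classes differ, the $*$- and $!$-restrictions of their difference would agree, which is impossible.
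\end{proof}

\begin{corollary}\label{c:ct}
The functor $\CT_P$ takes Eisenstein complexes to Eisenstein complexes for $L$, attached to the cosets contained in $\cc$. Moreover
\[
\sum_\mu c_\mu(\cE^\lambda)z^\mu=\sum_{w\in W}v^{n-(2g-2)l(w)}z^{w\lambda}\prod_{\beta>0,\ w\beta>0}\bar\zeta(z^{w\beta})\prod_{\beta>0,\ w\beta<0}\zeta(z^{w\beta}).
\]
\end{corollary}

\begin{proof}
Combine Lemma \ref{l:gk} and Proposition \ref{p:stalks}. Since $\CT_P\cE^\lambda$ is pure, each of its simple summands is visible in its class.
\end{proof}

\section{Extension groups and localization}

The aim of this section is to show that extension groups between Eisenstein sheaves are limits of free $R$-modules, and to compare them with those for Levi subgroups.

\subsection{The filtration by defect}
Let $U$ range over quasi-compact open substacks of $\Bun_G$. We give $\Ext=\varprojlim\Ext_U$ the limit topology, all limits being taken degree by degree. For a flat graded $R$-algebra $R'$ put
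\[
\Ext(F,F')_{R'}=\varprojlim_U R'\otimes_R\Ext_U(F,F').
\]
By adjunction, $\Ext(\cE^\lambda,F)$ and $\Ext(F,\cE^\lambda)$ can be computed on $\BB^\lambda$. Write $\Ext_N$ for the corresponding groups on the open substack where the defect satisfies $d(\nu)\le N$. These substacks and the $\bar{\mathsf p}^{-1}U$ are cofinal in each other, so either system defines the topology and the groups $\Ext_{R'}$.

\begin{lemma}\label{l:free}
Let $F$ be a summand of some $\cE^{\lambda'}$. The groups $\Ext_N(\cE^\lambda,F)$ and $\Ext_N(F,\cE^\lambda)$ are pure, are finite free $R$-modules, and have surjective transition maps. Their graded dimensions are
\[
v^nP_A\sum_{d(\nu)\le N}u_\nu\,c_{w_0(\lambda+\nu)}(F)\qquad\text{and}\qquad v^nP_A\sum_{d(\nu)\le N}u_\nu\,\overline{c_{\lambda+\nu}(F)}.
\]
\end{lemma}

\begin{proof}
By Proposition \ref{p:stalks}, a stratum contributes the cohomology of products of symmetric powers of $X$, tensored with $\Ext(\cE_!^{\lambda+\nu},F)$ or $\Ext(F,\cE_*^{\lambda+\nu})$. The latter groups are pure free $A$-modules, since $\CT_BF$ is a pure sum of shifts of the $\cV_\mu$. All connecting maps vanish for weight reasons. Now use \eqref{e:adj}.
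\end{proof}

\subsection{Passing to a Levi subgroup}
For a Levi subgroup $L\supset T$, let $S_L$ be obtained from $S$ by inverting the roots outside $L$. Put $R_L=H^*(BL)$, and let $U_L\subset\Bun_L$ be the preimage of $U$.

\begin{lemma}\label{l:loc}
Let $L$ be the Levi of a standard parabolic $P$, and let $R'$ be a flat graded $S_L$-algebra.
\begin{enumerate}
\item For constructible twisted complexes $F,F'$, the functor $\CT_P$ induces an isomorphism
\[
R'\otimes_R\Ext_U(F,F')\cong R'\otimes_{R_L}\Ext_{U_L}(\CT_PF,\CT_PF').
\]
\item The subalgebra of $R'\otimes_{R_L}H^*(U_L)$ generated by $R'$ and $Z_G$ contains the image of $Z_L$. It also contains the idempotents separating components of different rational degree.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\widetilde U$ be the scheme of bundles in $U$ trivialized along a large multiple of $x_0$, with $T$ acting on the trivialization. Then $S\otimes_R\Ext_U$ is the $T$-equivariant $\Ext$ group on $\widetilde U$. The fixed locus of a subtorus is the analogous scheme for its centralizer, and $\CT_P$ is hyperbolic restriction along $i\colon\widetilde U_L\to\widetilde U$, up to shift \cite[\S4]{DG}.

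Outside $\widetilde U_L$, the identity component of each stabilizer is killed by some root not in $L$. So the product of these roots acts nilpotently on every equivariant complex on the complement. It therefore acts nilpotently on the cone of $F\to i_*i^*F$, and on the cone of the map from the hyperbolic restriction to $i^*F$. The claim follows.

(2) Let $C'\subset C$ denote the subalgebra and the algebra. The characteristic classes of the universal $L$-bundle form a homomorphism $R_L\to C\otimes H^*(X)$. Modulo the nilpotent ideal generated by $H^{>0}(X)$ it is the structure map to $R'$, and on $R$ it takes values in $C'\otimes H^*(X)$. After inverting the product of the roots outside $L$, the algebra $R_L$ is \'etale over $R$. By existence and uniqueness of \'etale lifts, the whole homomorphism takes values in $C'\otimes H^*(X)$. Thus $C'$ contains the image of $Z_L$. This includes the degree functions, and the idempotents are polynomials in them.
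\end{proof}

Together with Lemma \ref{l:free}, this shows that $\Ext(F,F')$ embeds in $\Ext(F,F')_{S_T}$ for Eisenstein complexes $F$ and $F'$, and that the latter group is computed by constant terms.

\section{The theta sheaf}

We first construct raising and lowering operators between Eisenstein sheaves. They are used both here and in \S\ref{s:modules}.

\subsection{Raising and lowering operators}
Given positive roots $\boldsymbol\beta=(\beta^1,\dots,\beta^t)$ of $H$, adding defects gives a finite map
\[
\BB^{\lambda+\beta^1+\dots+\beta^t}\times X^t\to\BB^\lambda
\]
over $\Bun_G$. Let $\cI_{\boldsymbol\beta}$ be the direct image of $\cI\boxtimes\K[t]$, where we drop the superscript from $\cI$. We label copies of $X$ by $x,y,z$, and write $\Delta_{xy}$ for the class of a diagonal.

\begin{lemma}\label{l:ops}
\begin{enumerate}
\item The spaces $\Ext^1(\cI,\cI_\beta)$ and $\Ext^1(\cI_\beta,\cI)$ are lines. Their generators $e_\beta,f_\beta$ induce maps of degree $2$,
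\[
e_\beta(x)\colon\cE^\lambda\to\cE^{\lambda+\beta}\otimes H^*(X),\qquad f_\beta(x)\colon\cE^{\lambda+\beta}\to\cE^\lambda\otimes H^*(X).
\]
We write $e_i,f_i$ when $\beta=\beta_i$.
\item An element of $\Ext^2(\cI,\cI)$ vanishing on $\Bun_B$ is a linear combination of the composites $f_\beta e_\beta$. These act by $\int_xf_\beta(x)e_\beta(x)$.
\item On each $\cE^\mu$ there is a relation
\[
e_i(x)f_j(y)=a_{ij}f_j(y)e_i(x)+\delta_{ij}\Delta_{xy}(\eta_i(x)+C_i),
\]
with $a_{ij}\in\K$, $\eta_i\in H^2(\Bun_T^\mu\times X)$, and $C_i$ as in \textup{(2)}. These data may depend on $\mu$.
\item The quotient of $\Ext^2(\cI,\cI_{\beta_i,\beta_j})$ by the span of $\Delta\,e_{\beta_i+\beta_j}$ has dimension at most one. Here $e_{\beta_i+\beta_j}=0$ if $\beta_i+\beta_j$ is not a root.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition \ref{p:stalks}, the $*$-restriction of $\cI_{\boldsymbol\beta}$ to a stratum is a sum over partitions $\mathbf r$ of the remaining defect. The term $\mathbf r$ sits in perverse degree $-|\mathbf r|$, and its simple summands have support of dimension $t+|\mathbf r|$ in $X^\nu$. The $!$-restriction has the same terms in degree $+|\mathbf r|$. So in the spectral sequence of the stratification, a pair $(\mathbf r,\mathbf r')$ contributes only in degrees at least $|\mathbf r|+|\mathbf r'|$. It contributes in exactly that degree only if the two supports coincide.

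(1) The only contribution in degrees at most $1$ is a line in degree $1$ on the stratum $\nu=\beta$. Deeper strata contribute nothing in degree $2$, as the supports would have dimensions $1$ and $2$. So the line survives.

(2) Outside the open stratum, degree $2$ receives one line from each stratum $\nu=\beta$. It is spanned by the leading term of $f_\beta e_\beta$.

(3) Both products lie in $\Ext^2(\cI_{\beta_j},\cI_{\beta_i})$. If $i\ne j$, the supports coincide only for $\nu=\beta_i+\beta_j$. This gives a line, spanned by the leading term of $f_j(y)e_i(x)$.

If $i=j$, the stratum $\nu=\beta_i$ contributes $H^2(\Bun_T^\mu\times X)$. For $\beta\ne\beta_i$, the stratum $\beta_i+\beta$ contributes a line, spanned by the leading term of $f_\beta e_\beta\boxtimes1$. The stratum $2\beta_i$ contributes the group algebra of $\mathfrak S_2$, whose two basis elements are the leading terms of $f_ie_i\boxtimes1$ and $f_i(y)e_i(x)$.

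(4) The stratum $\nu=\beta_i+\beta_j$ contributes a line from the partition with two parts. If $\nu$ is a root, it contributes a second line, spanned by the Gysin class of the diagonal. Deeper strata contribute nothing, as the supports would have dimensions $1$ and $3$.
\end{proof}

The ring $A$ acts on $\cE^\lambda$ through $\BB^\lambda\to\Bun_T^\lambda$. Adding a defect at $x$ replaces the $T$-bundle $\cT$ by $\cT(-\beta_ix)$, so
\begin{equation}\label{e:cartan}
e_i(x)\tau(y)=(\tau(y)-\beta_i\Delta_{xy})e_i(x).
\end{equation}
Let $K$ be the canonical class of $X$, and put $h_i(x)=\langle\check\beta_i,\tau(x)\rangle+K$.

Choose a positive definite invariant quadratic form $Q\in R$, and put $Q_i=Q(\beta_i)$. The class
\[
\Omega=\int_XQ(x)-\int_XQ(\tau(x))\in H^2(\BB^\lambda)
\]
vanishes on $\Bun_B$. Its first term lies in $Z$, and so commutes with $e_i$. Using \eqref{e:cartan} and $\Delta^2=-K\Delta$, we find
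\begin{equation}\label{e:omega}
e_i(x)\Omega=(\Omega+Q_ih_i(x))e_i(x).
\end{equation}

\subsection{Construction of $\Theta$}

\begin{proposition}\label{p:theta}
There is a unique constituent $\Theta$ with $c_\mu(\Theta)=v^{-d(\mu)}$ for all $\mu\in\cc$. It has the following properties.
\begin{enumerate}
\item If $L$ is a standard Levi of semisimple rank one, then $\CT_P\Theta$ is, for each coset contained in $\cc$, a shift of the sheaf $\Theta$ for $L$.
\item The lowest nonzero part of $\Ext(\Theta,\cE^\lambda)$ is a line in degree $j(\lambda)$, and no $e_i(x)$ kills it.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: leading terms.} Write $\lambda_i$ for the coordinates of $\lambda$ along the simple roots. Call $\lambda$ \emph{deep} if it is antidominant and all $\lambda_i<-n$.

Consider the formulas of Lemma \ref{l:gk} and Corollary \ref{c:ct}. Every root inverted by $w$ involves a simple root inverted by $w$. Hence the coefficient of $z^\mu$ in the term $w$ has degree at most
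\[
n+2\sum_{i:\ w\beta_i<0}(w^{-1}\mu-\lambda)_i .
\]
For $w=w_0$ and $w_0\mu\ge\lambda$, its top term is exactly $v^{-j(\lambda)-d(\mu)}$. Comparing these, we get two facts.
\begin{enumerate}
\item[(a)] If $\lambda$ and $\mu$ are deep, the top term of $c_\mu(\cE^\lambda_!)$ is $v^{-j(\lambda)-d(\mu)}$.
\item[(b)] Fix $\mu$, and let $\lambda$ be sufficiently deep. For all $\lambda'\ge\lambda$, the degrees occurring in $v^{d(\mu)}c_\mu(\cE^{\lambda'})$ lie in $[j(\lambda),-j(\lambda)]$. The end points occur only for $\lambda'=\lambda$, and then with coefficient $1$.
\end{enumerate}
For (a) we used $w^{-1}\mu\le w_0\mu$. For the lower bound in (b) we used the symmetry $c_\mu(\cE^{\lambda'})=\overline{c_{w_0\mu}(\cE^{\lambda'})}$, which is visible in the formula.

\emph{Step 2: definition of $\Theta$.} Invert the relations in Proposition \ref{p:stalks}. Then $[\cE_*^\lambda]$ is a $\Z[v]$-combination of the $[\cE^{\lambda'}]$ with $\lambda'\ge\lambda$, and
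\[
[\cE_*^\lambda]=\sum_Ft_F^\lambda[F],\qquad[\cE_!^\lambda]=\sum_F\overline{t_F^\lambda}\,[F]
\]
for Laurent polynomials $t_F^\lambda$ indexed by the constituents. For all large $U$ we have
\[
\chi(\cE_!^\lambda,\cE_*^\mu)=\sum_{F,F'}t_F^\lambda\,t_{F'}^\mu\,\chi_U(F,F'),\qquad\chi_U(F,F')\in\delta_{F,F'}+v\Z[[v]].
\]
The sum is finite and runs over constituents which are nonzero on $U$.

For deep $\lambda,\mu$, the left side has lowest term $v^{j(\lambda)+j(\mu)}$ by (a) and \eqref{e:adj}. When $\lambda=\mu$, the lowest coefficient on the right is a sum of squares. So exactly one $t_F^\lambda$ has lowest term $\pm v^{j(\lambda)}$, and all the others begin in higher degree. Taking $\lambda\ne\mu$ shows that this $F$ does not depend on $\lambda$. Call it $\Theta$. For any constituent $F$ and deep $\lambda$, it follows from \eqref{e:adj} that
\begin{equation}\label{e:lead}
c_{w_0\lambda}(F),\ \overline{c_\lambda(F)}\ \in\ v^{d(\lambda)}(\delta_{F,\Theta}+v\Z[v]).
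\end{equation}
This already gives the uniqueness assertion.

By construction, $\Theta$ occurs in some $\cE^{\lambda'}$, $\lambda'\ge\lambda$, in a degree at most $j(\lambda)$. It then also occurs in the opposite degree. Constant terms of pure complexes have nonnegative coefficients, so (b) gives
\[
c_\mu(\Theta)=\epsilon_\mu v^{-d(\mu)},\qquad\epsilon_\mu\in\{0,1\}.
\]
By \eqref{e:lead}, $\epsilon_\mu=1$ if $\mu$ or $w_0\mu$ is deep. Applying (b) to one such $\mu$, we see that $\Theta[-j(\lambda)]$ is a summand of $\cE^\lambda$ for all sufficiently deep $\lambda$. Finally, Lemma \ref{l:free} shows that $\Ext(\Theta,\cE^\mu)$ vanishes below degree $j(\mu)$ and has dimension $\epsilon_\mu$ in that degree.

\emph{Step 3: semisimple rank one.} Let $\beta$ be the positive root of $H$. Call $y\in\Ext^{j(\mu)}(\Theta,\cE^\mu)$ \emph{unbounded} if $\CT_B(y)$ is nonzero in all sufficiently dominant degrees $\mu'$. For sufficiently deep $\mu$, the split injection of Step 2 is unbounded.

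For $\mu'=\mu+r\beta$ sufficiently dominant, the constant term is restriction to a Harder--Narasimhan stratum. There $\CT_B\cE^\mu$ is a shift of $H^*(X^{(r)})\otimes\cV_{\mu'}$. The class $\Omega$ acts on it by an element of $H^*(X^{(r)})\otimes A$ whose component in $S$ is a nonzero multiple of $\check\beta$. This element is not a zero divisor. So if $y$ is unbounded, $\Omega y$ also has nonzero constant term in all such degrees.

For degree reasons $e_\beta(x)y=y'\otimes1$, with $y'\in\Ext^{j(\mu+\beta)}(\Theta,\cE^{\mu+\beta})$. By Lemma \ref{l:ops}(2), $\Omega y$ is a multiple of $\int_xf_\beta(x)y'$. Hence $y'$ is unbounded. By induction $\epsilon_\mu=1$ for all $\mu$, and (2) holds.

Still in rank one, let $F$ be a constituent with $c_\mu(F)\in\mathbb N\,v^{s-d(\mu)}$ for all $\mu$ and some fixed $s$. We claim that $F=\Theta$. By Lemmas \ref{l:free} and \ref{l:loc}, $\CT_BF\ne0$. Since all $\epsilon_\mu=1$, the same lemmas show that $\Ext(F,\Theta)$ and $\Ext(\Theta,F)$ are nonzero. Now $\Theta[\pm j(\lambda)]$ are summands of $\cE^\lambda$, so $\Ext(F,\cE^\lambda)$ and $\Ext(\cE^\lambda,F)$ reach arbitrarily negative degrees as $\lambda$ varies. By Lemma \ref{l:free}, each of $c_\mu(F)$ and $c_{w_0\mu}(F)$ is then nonzero for some deep $\mu$. Equation \eqref{e:lead} forces $s=0$ and $F=\Theta$.

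\emph{Step 4: general $G$.} Let $P$ be the parabolic attached to $\beta_i$. By the claim in Step 3, every simple summand of $\CT_P\Theta$ is a shift of a sheaf $\Theta$ for $L$. So $\epsilon_\mu$ is constant along $\beta_i$-strings. As $i$ is arbitrary, $\epsilon_\mu=1$ for all $\mu$, and (1) follows.

The open substack of $\BB^\lambda$ where the defect is proportional to $\beta_i$ is the pullback along $\Bun_P\to\Bun_L$ of Drinfeld's compactification for $L$. On it, the group $\Ext(\bar{\mathsf p}^*\Theta,\cI^\lambda)$ and the operator $e_i$ become the corresponding objects for $L$, by (1). So (2) follows from Step 3.
\end{proof}

\section{The Soergel modules}\label{s:modules}

In this section we prove Theorem \ref{t:soergel}(1). The idea is to embed $\V\cE^\lambda$ and $\M^\lambda$ in the same space using matrix coefficients.

\subsection{The algebraic side}
Encode $a\otimes H^*(X)\subset\mathfrak h_X$ by the element $a(x)$ with $\int a(x)\gamma=a\otimes\gamma$. The bracket then reads $[a(x),a'(y)]=\Delta_{xy}[a,a'](x)$. For $\eta$ in the Cartan subalgebra $\mathfrak t^*$ of $\mathfrak h$, write $\eta(x)=\langle\eta,\tau(x)\rangle+\langle\eta,\rho_H\rangle K$. This makes $A$ act on $\M^\lambda$, and $\check\beta_i(x)=h_i(x)$. The PBW theorem gives
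\[
\M^\lambda=\bigoplus_\nu U(\mathfrak n_X^-)_{-\nu}\,A\,1_{\lambda+\nu},\qquad\text{of graded dimension}\quad P_A\sum_\nu u_\nu v^{j(\lambda+\nu)}.
\]
We take the sums over $d(\nu)>N$ as a basis of neighbourhoods of zero.

Let $\ev\colon\M^\mu\to A$ be the projection to the term $\nu=0$. For a word $\mathbf i=(i_1,\dots,i_t)$ put
\begin{equation}\label{e:phi}
\varphi_{\mathbf i}=\ev\circ e_{i_1}(x_1)\cdots e_{i_t}(x_t)\colon\M^\lambda\to A\otimes H^*(X^t).
\end{equation}

\begin{lemma}\label{l:shap}
The common kernel of the $\varphi_{\mathbf i}$ with $2t\le N$ is the sum of the terms with $d(\nu)>N$.
\end{lemma}

\begin{proof}
A word of weight $\nu'$ kills the term $\nu$ unless $\nu\le\nu'$. For $\nu=\nu'$ the words give the Shapovalov pairing $U(\mathfrak n_X)_\nu\times U(\mathfrak n_X^-)_{-\nu}\to A$. It suffices to show that its reduction to $S$ has nonzero determinant.

PBW monomials of lengths $r$ and $r'$ pair to a polynomial of degree at most $\min(r,r')$. For $r=r'$, the part of degree $r$ is the $r$-th supersymmetric power of the pairing
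\[
(e_\beta\otimes\gamma,\ f_{\beta'}\otimes\gamma')\mapsto\delta_{\beta,\beta'}\,\check\beta\int\gamma\gamma'.
\]
This pairing is nondegenerate over the fraction field of $S$. So the determinant has nonzero top term.
\end{proof}

We let $Z$ act on the target of $\varphi_{\mathbf i}$ through $\operatorname{res}_\mu$, where $\mu=\lambda+\beta_{i_1}+\dots+\beta_{i_t}$. The next proposition shows that the image of $\M^\lambda$ in the product of these targets is stable under $Z$. This defines the $Z$-module structure on $\M^\lambda$.

\subsection{The geometric side}

\begin{proposition}\label{p:module}
There is an isomorphism $\V\cE^\lambda\cong\M^\lambda$ of topological graded vector spaces under which all the $\varphi_{\mathbf i}$ are $Z$-linear.
\end{proposition}

\begin{proof}
By Lemma \ref{l:free} and Proposition \ref{p:theta}, the two spaces have the same graded dimension, and so do their $N$-th truncations. Choose generators $1_\lambda\in\V\cE^\lambda$ of degree $j(\lambda)$. Restriction to $\Bun_B^\lambda$ gives an $A$-linear map $\ev\colon\V\cE^\lambda\to A$, normalized by $\ev(1_\lambda)=1$. It kills the images of all the $f_\beta$.

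\emph{Normalizations.} By Proposition \ref{p:theta}(2) we can scale the $e_i$ so that $e_i(x)1_\lambda=1_{\lambda+\beta_i}$. If $\beta$ is not simple, then $e_\beta(x)1_\lambda=0$ for degree reasons. Evaluating on $1_\lambda$ and using Lemma \ref{l:ops}(4), we get
\begin{equation}\label{e:local}
[e_i(x),e_j(z)]\in\K\,\Delta_{xz}\,e_{\beta_i+\beta_j}(x).
\end{equation}
By Lemma \ref{l:ops}(2), $\Omega1_\lambda=\sum_jt_j\int_yf_j(y)1_{\lambda+\beta_j}$ for some scalars $t_j$. Applying $\ev\circ e_i(x)$ and using \eqref{e:omega} gives $t_i\eta_i=Q_ih_i$. So we can scale the $f_i$ to make $t_i=Q_i$ and $\eta_i=h_i$.

\emph{The scalars $a_{ij}$ equal $1$.} Work on $\V\cE^\mu$, and write $C_i1_\mu=\sum_ja'_{ij}\int_yf_j(y)1_{\mu+\beta_j}$. Evaluate \eqref{e:omega} on $1_{\mu-\beta_i}$ and apply $\ev\circ e_i(z)$. This gives
\begin{equation}\label{e:sum}
a_{ii}+a'_{ii}=1.
\end{equation}
Next, the component of $\ev\,e_j(z)e_i(x)f_i(y)1_\mu$ in $H^2(BT)\otimes H^2(X^3)$ is
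\[
\delta_{ij}\,a_{ii}\,\check\beta_i\,\Delta_{zy}+(\check\beta_i+a'_{ij}\check\beta_j)\,\Delta_{xy}.
\]
If $j=i$, this is symmetric in $x$ and $z$ by \eqref{e:local}. So $a_{ii}=1+a'_{ii}$, and \eqref{e:sum} gives $a_{ii}=1$.

If $j\ne i$, the same component of $\ev\,e_i(x)e_j(z)f_i(y)1_\mu$ is $a_{ji}\check\beta_i\Delta_{xy}$. By \eqref{e:local} the two expressions differ by a multiple of $\Delta_{xz}$. Since $\check\beta_i$ and $\check\beta_j$ are independent, $a_{ji}=1$.

\emph{The operators $C_i$ commute with the $e_j$.} We now have
\[
[e_i(x),f_j(y)]=\delta_{ij}\Delta_{xy}(h_i(x)+C_i).
\]
Take the bracket of the case $j=i$ with any $e_j(z)$. By the Jacobi identity, \eqref{e:cartan} and \eqref{e:local}, the operator $\Delta_{xy}[e_j(z),C_i]$ lies in the ideal generated by $\Delta_{xz}$ and $\Delta_{yz}$.

As $g\ge1$, there are classes $\omega,\omega'\in H^1(X)$ with $\int\omega\omega'=1$. Multiplication by $(\omega_x-\omega_z)(\omega'_y-\omega'_z)$ kills this ideal. Integrating the product over $x$ and $y$ gives $[e_j(z),C_i]=0$.

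\emph{Comparison.} Define $\varphi_{\mathbf i}$ on $\V\cE^\lambda$ by \eqref{e:phi}. These maps are $Z$-linear, because $Z$ commutes with the $e_i$ and acts on $\Bun_B^\mu$ through $\operatorname{res}_\mu$. They kill the image of $C_i$, because $\ev\circ C_i=0$.

We can therefore compute $\varphi_{\mathbf i}(f_j(y)m)$ from the values $\varphi_{\mathbf i'}(m)$ by moving $f_j$ to the left, with exactly the rules that hold in $\M$. The values on $A1_\mu$ also agree with those in $\M$, by \eqref{e:cartan}. Hence the image of $\V\cE^\lambda$ under $\varphi=(\varphi_{\mathbf i})$ contains the image of $\M^\lambda$. By Lemma \ref{l:shap} and equality of dimensions, $\varphi$ is injective on both spaces and the images coincide.

Finally, the $\varphi_{\mathbf i}$ with $2t\le N$ factor through $\Ext_N(\Theta,\cE^\lambda)$. The same dimension count identifies the truncations, and hence the topologies.
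\end{proof}

\section{Full faithfulness and proof of the main results}

For a flat graded $R$-algebra $R'$, put $\V_{R'}=\Ext(\Theta,-)_{R'}$ and consider the map
\begin{equation}\label{e:ff}
\Ext(F,F')_{R'}\longrightarrow\Hom^{\mathrm{cont}}_{R'\otimes_RZ}(\V_{R'}F,\V_{R'}F').
\end{equation}
If it is bijective for the sheaves $\cE^\lambda$, then it is bijective for all Eisenstein complexes. Indeed, for locally finite sums the left side is the product over pairs of summands, and the right side embeds in the corresponding product.

For a torus, \eqref{e:ff} is bijective by Lemma \ref{l:torus}. By Lemmas \ref{l:free} and \ref{l:loc} it is therefore injective for every $G$. We prove surjectivity first in untwisted rank one, then in twisted rank one, and then in general for $R'=R$.

\subsection{Rank one}

\begin{lemma}\label{l:pgl}
Let $G$ be the product of $\mathrm{PGL}_2$ and a torus, with $q=0$ and constant $\cV_\lambda$. Then \eqref{e:ff} is bijective.
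\end{lemma}

\begin{proof}
We suppress $R'$, and write $\cE^m$ for $\cE^\lambda$ with $d(\lambda)=m$. Let $U_r$ be the open substack of bundles with degree of instability at most $r$. Here $\BB$ is smooth and $\Theta$ is constant. We use two classical facts \cite{La,BG1}.

First, let $\pi_0,\pi_1$ be the two $\mathbb P^1$-bundles forming the Hecke correspondence at a point $x_1\ne x_0$. Then $\mathsf T=\pi_{1*}\pi_0^*[1]$ satisfies $\mathsf T\cE^m\cong\cE^{m-1}\oplus\cE^{m+1}$.

Second, for $m<2-2g$, the sheaf $\cE^m$ is the sum of $\cE^{4-4g-m}$ and a nonzero constant complex. This follows by comparing the numbers of points of $\mathbb PH^0(V)$ and $\mathbb PH^1(V)^*$ for a rank two bundle $V$.

If $m'\ge-2g$ and $r\ge2g$, then $\bar{\mathsf p}^{-1}U_r\subset\BB^{m'}$ is a truncation by defect. So $H^*(U_r,\cE^{m'})$ is free over $R$ by Lemma \ref{l:free}. By the second fact, this freeness holds for all $m'$ once $r\ge2g$.

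\emph{The case $F=\cE^m$ with $m>2g$.} Let $F'=\cE^{m'}$, and let $\phi\colon\V F\to\V F'$ be continuous and $Z$-linear. The sheaf $F$ vanishes on $U_{m-1}$. By Lemma \ref{l:loc} for $L=T$, the values of $\phi$ restrict to torsion classes on $U_{m-1}$, and hence to zero.

Suppose the values of $\phi$ vanish on $U_{r-1}$, where $r\ge m$. Let $i$ be the inclusion of the closed stratum $\Bun_B^r$ in $U_r$. The complexes $i^*F$ and $i^!F'$ are sums of shifted constant sheaves, so their cohomology groups are free $A$-modules. On $U_r$ the values of $\phi$ lie in $H^*(i^!F')$. By Lemma \ref{l:loc}, after inverting the root, $\phi$ is given there by an $A$-linear map
\[
\phi_r\colon H^*(i^*F)\to H^*(i^!F').
\]
Up to shift, $H^*(i^*F)=H^*(X^{((r-m)/2)})\otimes A$. By \cite{Ma} this ring is generated over $A$ by the K\"unneth components of the universal divisor. The class of that divisor is given by the difference of the Chern classes of the saturated and unsaturated $T$-bundles, and the unsaturated one extends to $\BB^m$. So the image of $\V F=H^*(\BB^m)$ generates $H^*(i^*F)$ as an $A$-module. Thus $\phi_r$ has no denominators.

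It follows that $\phi_r$ is a morphism $i^*F\to i^!F'$. By Lemma \ref{l:free} it extends to a morphism $F\to F'$. Subtracting this from $\phi$ makes the values vanish on $U_r$. The sum of the successive corrections converges to a morphism inducing $\phi$.

\emph{The general case.} Let $\xi$ be the Chern class of the $T$-torsor at $x_1$ on the Hecke correspondence. The formula for the Chern character of an elementary modification shows that $\pi_0^*Z[\xi]=\pi_1^*Z[\xi]$. Call this ring $\widetilde Z$.

On cohomology, $\pi_a^*$ is extension of scalars to $\widetilde Z$, with basis $1,\xi$, and $\pi_{a*}$ is restriction of scalars. These two functors are adjoint on both sides, up to shift, through the unit and the Gysin map, just as they are for sheaves. So \eqref{e:ff} is bijective for $(\mathsf TF,F')$ if and only if it is bijective for $(F,\mathsf TF')$. Since $\cE^m$ is a summand of $\mathsf T^N\cE^{m+N}$, we are reduced to the previous case.
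\end{proof}

\begin{lemma}\label{l:rank1}
If $G$ has semisimple rank one, then \eqref{e:ff} is bijective at every rational level.
\end{lemma}

\begin{proof}
Let $\beta$ be the positive root of $H$. Let $G^\flat$ be the product of $\mathrm{PGL}_2$ and a torus with coroot $\beta$, whose cocharacter lattice is the sum of $\Z\beta/2$ and the projection of $\Lambda^\sharp$ to $\mathfrak t^W$. Proposition \ref{p:module} identifies $\V\cE^\lambda$ with the corresponding module for $G^\flat$ at level zero. By injectivity of \eqref{e:ff} and Lemma \ref{l:pgl}, we obtain an inclusion
\[
\Ext(\cE^\lambda,\cE^{\lambda'})\subset\Ext(\cE^\lambda_\flat,\cE^{\lambda'}_\flat).
\]
For large $N$, truncation by defect is the preimage of a truncation by instability. By Lemmas \ref{l:free} and \ref{l:loc}(1), the kernel of the surjection onto $\Ext_N$ then consists, on either side, of the morphisms whose localization vanishes on the components $\Bun_T^\mu$ with $|d(\mu)|\le d(\lambda)+N$. By Lemma \ref{l:loc}(2), this condition depends only on the induced map of modules.

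So the inclusion induces inclusions of the groups $\Ext_N$. These have equal graded dimensions, by Lemma \ref{l:free} and Corollary \ref{c:ct}, and are therefore equal. Tensor with $R'$, pass to the limit, and apply Lemma \ref{l:pgl}.
\end{proof}

\subsection{Proof of Theorem \ref{t:soergel}}
Part (1) is Proposition \ref{p:module}.

For (2), let $\phi\colon\V\cE^\lambda\to\V\cE^\mu$ be continuous and $Z$-linear. Let $L\supset T$ be a Levi subgroup of semisimple rank at most one. We claim that \eqref{e:ff} is bijective for $R'=S_L$. Conjugating by $W$, we may assume that $L$ is standard. By Lemma \ref{l:loc}, Corollary \ref{c:ct} and Proposition \ref{p:theta}(1), the map is then the product, over the cosets in $\cc$, of maps \eqref{e:ff} for $L$. These are bijective by Lemma \ref{l:rank1} and the case of a torus.

Thus $\phi$ determines an element of $\Ext(\cE^\lambda,\cE^\mu)_{S_L}$ for each such $L$. All these elements have the same image $\phi_T$ over $S_T$, and $\phi_T$ is $W$-invariant by uniqueness. Each $\Ext_N$ is free over $R$, and
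\[
\bigcap_LS_L=S,\qquad S^W=R.
\]
Hence $\phi_T$ comes from $\Ext(\cE^\lambda,\cE^\mu)$. This morphism induces $\phi$, because $\V\cE^\mu$ embeds in $\V_{S_T}\cE^\mu$.

It remains to prove formality. Weights split functorially and multiplicatively at the level of complexes \cite{HL,CH}. So the dg categories $\mathcal A_U$ with morphisms $R\Hom_U(\cE^\lambda,\cE^\mu)$ carry gradings $\mathcal A_U=\bigoplus_r\mathcal A_U^{(r)}$, compatible with restriction. We get a diagram of towers of dg categories
\[
\mathcal A_U\longleftarrow\bigoplus_r\tau_{\le r}\mathcal A_U^{(r)}\longrightarrow\bigoplus_rH^r(\mathcal A_U^{(r)})[-r].
\]
By Lemma \ref{l:free}, the towers of cohomology groups are pro-isomorphic to pure ones. Both arrows therefore become quasi-equivalences in the homotopy limit over $U$. \qed

\subsection{Proof of Theorem \ref{t:main} and Corollary \ref{c:main}}
The topological $Z$-modules $\M^\lambda$ depend only on $H$, $\cc$ and $g$. Theorem \ref{t:soergel} therefore identifies the dg categories on the objects $\cE^\lambda$, and hence the categories they generate.

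The indecomposable summands of $\cE^\lambda$ are shifted constituents. The perverse one among the shifts of a constituent is the one about which the multiplicities are symmetric. So perverse constituents correspond. This proves Theorem \ref{t:main}.

For Corollary \ref{c:main}(1), note that $\mathrm{crit}$ has integral bilinear form and is integral on coroots, so adding it does not change $H$. The bilinear form of $\kappa$ gives an isomorphism $\Lambda\otimes\mathbb Q\to\check\Lambda\otimes\mathbb Q$, which identifies the two lattices $\Lambda^\sharp$. If $\kappa(\check\alpha)=a/\ell_\alpha$ in lowest terms, then $\check\kappa(\alpha)=\ell_\alpha/a$, and the isomorphism sends $\ell_\alpha\check\alpha$ to $a\alpha$. So it identifies the root data of the two groups $H$. After composing with an element of $W$, it also matches the positive roots. Now apply Theorem \ref{t:main}.

The equivalence in (2) is another case of Theorem \ref{t:main}. The embedding follows from the Riemann--Hilbert correspondence and the equivalence of \cite{GLC} between D-modules on $\Bun_{G^\sharp}$ and $\operatorname{IndCoh}_{\mathrm{Nilp}}(\operatorname{LocSys}_H)$. \qed

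\section{Examples}

\begin{example}
Let $G=\mathrm{SL}_2$, with $q(\check\alpha)$ of denominator $\ell$. Then $G^\sharp=\mathrm{SL}_2$ for odd $\ell$, and $G^\sharp=\mathrm{PGL}_2$ for even $\ell$. So the categories depend only on the parity of $\ell$. This extends the genus zero comparison in \cite{Ly2} to every positive genus, with all extension groups included.
\end{example}

\begin{example}
Let $G=\mathrm{Sp}_{2r}$ and $q(x_1,\dots,x_r)=\frac12\sum x_i^2$, the level of the usual metaplectic group. Then $H=\mathrm{Sp}_{2r}$, and there are two cosets. The two categories are equivalent to the untwisted ones on the two components of $\Bun_{\mathrm{SO}_{2r+1}}$. This is a categorical form of the Shimura correspondence.
\end{example}

\begin{example}
Let $G$ be of type $E_8$. Then $H$ is of type $E_8$ at every rational level, so all the categories $\cQ(G,q,\cc)$ in a given genus are equivalent.
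\end{example}

\begin{example}
Let $X=E$ be an elliptic curve and $q=0$. The restriction of $\cE^0$ to the semistable locus is the elliptic Springer sheaf of \cite{BZN}, and the $\cE^\lambda$ generate the category $\cQ_G(E)$ of \cite{FGL}. Theorem \ref{t:soergel} describes this category through the superalgebra $\check{\mathfrak g}\otimes H^*(E)$, where $H^*(E)$ is an exterior algebra on two generators. In particular it is the same for complex, ordinary and supersingular curves, in every characteristic.
\end{example}

\begin{thebibliography}{BFGM}
\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein, P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).
\bibitem[BZN]{BZN} D. Ben-Zvi, D. Nadler, \emph{Elliptic Springer theory}, arXiv:1302.7053.
\bibitem[Bo]{Bo} E. Bogdanova, \emph{Non-vanishing of quantum geometric Whittaker coefficients}, arXiv:2508.19058; \emph{Quantum Betti geometric Langlands functor}, arXiv:2606.29585.
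\bibitem[Br]{Br} T. Braden, \emph{Hyperbolic localization of intersection cohomology}, Transform. Groups 8 (2003).
\bibitem[Bra]{Bra} A. Braverman, \emph{Instanton counting via affine Lie algebras I}, arXiv:math/0401409.
\bibitem[BFGM]{BFGM} A. Braverman, M. Finkelberg, D. Gaitsgory, I. Mirkovi\'c, \emph{Intersection cohomology of Drinfeld's compactifications}, Selecta Math. 8 (2002).
\bibitem[BG1]{BG1} A. Braverman, D. Gaitsgory, \emph{Geometric Eisenstein series}, Invent. Math. 150 (2002).
\bibitem[BG2]{BG2} A. Braverman, D. Gaitsgory, \emph{Deformations of local systems and Eisenstein series}, Geom. Funct. Anal. 17 (2008).
\bibitem[Ch]{Ch} I. Chaban, \emph{Symplectic duality for the constant term of the geometric Eisenstein series}, arXiv:2606.20277.
\bibitem[CH]{CH} J. Cirici, G. Horel, \emph{Mixed Hodge structures and formality of symmetric monoidal functors}, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020).
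\bibitem[DLYZ]{DLYZ} G. Dhillon, Y. W. Li, Z. Yun, X. Zhu, \emph{Endoscopy for metaplectic affine Hecke categories}, arXiv:2507.16667.
\bibitem[DG]{DG} V. Drinfeld, D. Gaitsgory, \emph{Geometric constant term functor(s)}, arXiv:1311.2071.
\bibitem[FFKM]{FFKM} B. Feigin, M. Finkelberg, A. Kuznetsov, I. Mirkovi\'c, \emph{Semi-infinite flags II}, Amer. Math. Soc. Transl. Ser. 2, 194 (1999).
\bibitem[FGL]{FGL} D. Fr\u a\c til\u a, S. Gunningham, P. Li, \emph{The Jordan--Chevalley decomposition for $G$-bundles on elliptic curves}, arXiv preprint (2020).
\bibitem[GL]{GL} D. Gaitsgory, S. Lysenko, \emph{Parameters and duality for the metaplectic geometric Langlands theory}, arXiv:1608.00284.
\bibitem[GLC]{GLC} D. Gaitsgory, S. Raskin et al., \emph{Proof of the geometric Langlands conjecture I--V}, arXiv:2405.03599, 2405.03648, 2409.07051, 2409.08670, 2409.09856.
\bibitem[GR]{GR} D. Gaitsgory, S. Raskin, \emph{Geometric Langlands in positive characteristic from characteristic zero}, arXiv:2508.02237.
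\bibitem[Gi]{Gi} V. Ginzburg, \emph{Perverse sheaves and $\mathbb C^*$-actions}, J. Amer. Math. Soc. 4 (1991).
\bibitem[GKM]{GKM} M. Goresky, R. Kottwitz, R. MacPherson, \emph{Equivariant cohomology, Koszul duality, and the localization theorem}, Invent. Math. 131 (1998).
\bibitem[HL]{HL} Q. P. Ho, P. Li, \emph{Revisiting mixed geometry}, arXiv:2202.04833.
\bibitem[KP]{KP} D. Kazhdan, S. J. Patterson, \emph{Metaplectic forms}, Publ. Math. IH\'ES 59 (1984).
\bibitem[La]{La} G. Laumon, \emph{Faisceaux automorphes li\'es aux s\'eries d'Eisenstein}, Perspect. Math. 10 (1990).
\bibitem[LY]{LY} G. Lusztig, Z. Yun, \emph{Endoscopy for Hecke categories, character sheaves and representations}, arXiv:1904.01176.
\bibitem[Ly1]{Ly1} S. Lysenko, \emph{Moduli of metaplectic bundles on curves and theta-sheaves}, Ann. Sci. \'Ec. Norm. Sup\'er. 39 (2006).
\bibitem[Ly2]{Ly2} S. Lysenko, \emph{Geometric Eisenstein series: twisted setting}, arXiv:1409.4071.
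\bibitem[Ma]{Ma} I. G. Macdonald, \emph{Symmetric products of an algebraic curve}, Topology 1 (1962).
\bibitem[MW]{MW} C. M\oe glin, J.-L. Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge Univ. Press (1995).
\bibitem[OA1]{OA1} OpenAI, \emph{Global quantum geometric Langlands at irrational level}, preprint (2026), github.com/openai/math.
\bibitem[OA2]{OA2} OpenAI, \emph{The restricted geometric Langlands equivalence in positive characteristic}, preprint (2026), github.com/openai/math.
\bibitem[Sch]{Sch} S. Schieder, \emph{The Harder--Narasimhan stratification of the moduli stack of $G$-bundles via Drinfeld's compactifications}, Selecta Math. 21 (2015).
\bibitem[Sc]{Sc} O. Schiffmann, \emph{On the Hall algebra of an elliptic curve, II}, Duke Math. J. 161 (2012).
\bibitem[So]{So} W. Soergel, \emph{Kategorie $\mathcal O$, perverse Garben und Moduln \"uber den Koinvarianten zur Weylgruppe}, J. Amer. Math. Soc. 3 (1990).
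\bibitem[Su]{Su} S. Sun, \emph{Decomposition theorem for perverse sheaves on Artin stacks over finite fields}, Duke Math. J. 161 (2012).
\bibitem[Yu]{Yu} J. Yuan, \emph{Eisenstein sheaves, Hall categories, and canonical bases}, arXiv:2612.17021.
\end{thebibliography}
\end{document}
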